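\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\begin{document}

\title[Generic controllability without compactness or analyticity]{Generic controllability of equivariant systems without compactness or analyticity, and the optimal length of brackets}
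\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrachev and Letrouit proved that two generic vector fields commuting with an analytic action of a compact Lie group are controllable in each stratum of the orbit space. We prove this for every smooth proper action of any Lie group, with an open dense set of systems when the orbit space is compact. We also determine exactly how long the Lie brackets must be. For $k$ generic fields, length $s$ suffices at all points if and only if the free $s$-step nilpotent Lie algebra on $k$ generators has at least twice the dimension of the orbit space.

Without properness the theorem is false. For an arbitrary action on an $n$-manifold, $n+1$ generic equivariant fields reach everything that equivariant fields can reach, and $n+1$ is optimal. Finally, for compact Lie groups acting linearly on separable Banach spaces, two generic fields are approximately controllable away from their common relative equilibria, and this exception cannot be removed.
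\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{A motivating example}\label{s:motivation}
Consider $P$ indistinguishable particles in $\R^m$, and two laws of interaction which do not depend on the choice of origin, axes or unit of length. These laws are two vector fields on the configuration space, commuting with permutations and with similarities. By switching between them, forward or backward in time, one changes the shape of the cloud of particles. A symmetric cloud will always keep its symmetries. For a typical pair of laws, is this the only constraint? If so, how long are the Lie brackets needed to move in all the allowed directions?

Agrachev and Letrouit \cite{AL26} answered the first question for symmetry groups which are compact and act analytically. In \cite[Section 1.4]{AL26} they ask what happens for non-compact groups, such as the one above, and in infinite dimension. They also leave open the removal of analyticity. We treat these three problems, and we give an exact answer to the second question.

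\subsection{Main results}
Let $M$ be a smooth second countable manifold of dimension $n$, with a smooth action of a Lie group $G$. We write $G_x$ for the isotropy group of $x$. The \emph{strata} of $M/G$ are the connected components of the sets of orbits whose isotropy groups lie in a given conjugacy class. We denote by $\Vect^G(M)$ the space of smooth vector fields preserved by $G$, called \emph{equivariant}. With the $C^\infty$ topology on compact sets, it is a separable Fr\'echet space.

Let $X=(X_1,\dots,X_k)\in\Vect^G(M)^k$, and let $\Lie(X)$ be the Lie algebra it generates. The \emph{reachable set} $\cR_X(x)$ consists of the points
\begin{equation}\label{e:comp}
e^{t_1X_{i_1}}\circ\dots\circ e^{t_rX_{i_r}}(x),\qquad r\ge 0,\quad t_j\in\R,
\end{equation}
for which the flows are defined. If all equivariant fields are allowed in \eqref{e:comp}, one obtains the \emph{equivariant leaf} of $x$.

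\begin{definition}[after \cite{AL26}]
The tuple $X$ is \emph{controllable in strata} if, for every $x$, the image of $\cR_X(x)$ in $M/G$ is a whole stratum. It is \emph{simultaneously controllable in strata} if, for every $N$, a single composition \eqref{e:comp} can send any distinct $q_1,\dots,q_N\in M/G$ to any distinct $q_1',\dots,q_N'$, provided that for each $j$ the points $q_j,q_j'$ lie in a common stratum of dimension at least $2$.
\end{definition}

The action is \emph{proper} if $(g,x)\mapsto(gx,x)$ is a proper map. This holds for compact groups and for closed groups of Riemannian isometries. The strata are then manifolds, and equivariant fields induce vector fields on them. We say that $X$ has \emph{step at most $s$ at $q\in M/G$} if the brackets of length at most $s$ of the induced fields span the tangent space at $q$ to the stratum. The fields themselves have length $1$.

Let $D_s$ be the dimension of the free $s$-step nilpotent Lie algebra on $k$ generators. By Witt's formula, with $\mu$ the M\"obius function,
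\[
D_s=\sum_{j=1}^s\frac1j\sum_{i\mid j}\mu(i)\,k^{j/i}.
\]

\begin{theorem}\label{t:main}
Let $G$ act smoothly and properly on $M$, let $d$ be the largest dimension of a stratum of $M/G$, and let $k\ge2$, $s\ge1$.
\begin{enumerate}[(i)]
\item Suppose $D_s\ge 2d$. For every compact $K\subset M/G$, there is an open dense subset of $\Vect^G(M)^k$ whose elements have step at most $s$ at every point of $K$. Consequently the tuples which have step at most $s$ everywhere and are controllable in strata form a residual set. This set contains an open dense set if $M/G$ is compact.
\item Suppose $D_s<2d$. There is a non-empty open subset of $\Vect^G(M)^k$ in which no tuple has step at most $s$ everywhere.
\end{enumerate}
\end{theorem}

Theorem 1.3 of \cite{AL26} is the residual controllability statement in (i), for $G$ compact and the action analytic.\footnote{In \cite{AL26}, genericity refers to the quotient of $\Vect^G(M)$ by the fields which induce $0$ on $M/G$. The quotient map is open and rank conditions on strata depend only on the induced fields, so our statements about strata pass to that quotient.} The proof given there uses brackets of length $n+m$, where $m$ is a number of generators of a module of analytic fields. By Theorem \ref{t:main}, the optimal length for fixed $k$ is $\log_kd+\log_k\log d+O(1)$. For two fields it is as follows.
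\[
\begin{array}{c|cccccccc}
d&1&2&3,4&5,6,7&8,\dots,11&12,\dots,20&100&1000\\\hline
s&1&3&4&5&6&7&10&14
\end{array}
\]

The results of \cite{AL26} on ensembles and on leaves (Theorems 1.5 and 3.3 there) extend as well. Let $M'\subset M$ be the union of the orbits which are strata of dimension $0$.

\begin{theorem}\label{t:ens}
Let $G$ act smoothly and properly on $M$, and let $k\ge2$. For $X$ in a residual subset of $\Vect^G(M)^k$, for every $N$ and all $x_1,\dots,x_N\in M\setminus M'$ lying in distinct orbits,
\[
\{(L(x_1),\dots,L(x_N))\mid L\in\Lie(X)\}=\prod_{j=1}^N\Vect^G(M)_{|x_j}.
\]
Such a tuple is simultaneously controllable in strata, and $\cR_X(x)$ is the equivariant leaf of $x$ for every $x\notin M'$.
\end{theorem}

Properness cannot be dropped. For general actions, leaves must replace strata, and two fields are no longer enough.

\begin{theorem}\label{t:any}
\begin{enumerate}[(i)]
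\item Let $G$ be any group of diffeomorphisms of $M$, and let $k\ge n+1$. For $X$ in a residual subset of $\Vect^G(M)^k$, the set $\cR_X(x)$ is the equivariant leaf of $x$ for every $x\in M$.
\item For each $n\ge2$ there is a smooth action of $\Z^{n-1}$ on $\R^n$ with the following properties. No tuple of equivariant fields is controllable in strata. Moreover, every $n$-tuple in a non-empty open set has a common zero $x$ whose equivariant leaf is not contained in $Gx$.
\end{enumerate}
\end{theorem}

We turn to infinite dimension. Let $E$ be a separable real Banach space on which a compact Lie group $G$ acts continuously by linear isometries. Let $\Vect^G_b(E)$ be the Fr\'echet space of smooth equivariant fields which are bounded together with each of their derivatives, with the topology of uniform convergence of each derivative. Here we call \emph{leaves} the connected components of the sets $E_H=\{x\mid G_x=H\}$. Equivariant flows preserve them. If $G$ is trivial, the only leaf is $E$.

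\begin{theorem}\label{t:banach}
Let $k\ge2$.
\begin{enumerate}[(i)]
\item For $X$ in a residual subset of $\Vect^G_b(E)^k$ and for every $x\in E$, the set $\cR_X(x)$ is contained in $Gx$ or is dense in the leaf of $x$. The second alternative holds on an open dense subset of every leaf.
\item For $E=\ell^2$ and $G$ trivial, the set of $k$-tuples with a common zero has non-empty interior.
\end{enumerate}
\end{theorem}

\subsection{Open questions}
The following points are not settled here.
\begin{enumerate}
\item Theorem \ref{t:main} gives the optimal length of brackets for one point of $M/G$. We do not determine it for $N$ points, nor for motion along the orbits inside a leaf.
\item Theorem \ref{t:banach} concerns linear actions. A version for Banach manifolds would be desirable.
\item The action in Theorem \ref{t:any}(ii) is not analytic. Can the number $n+1$ be lowered for analytic actions in dimension $n\ge2$?
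\end{enumerate}

\subsection{Bibliography}
Without symmetries, generic controllability is due to Lobry \cite{Lob72}, and its version for ensembles to Agrachev and Sarychev \cite{AS20}. The equivariant problem comes from \cite{AL26}, which is the closest earlier work. More recent papers deal with particular families of fields. Marcotte and Bruna \cite{MB26} obtain interpolation with two random self-attention blocks. Jiang and Chen \cite{JC26} construct, on compact homogeneous spaces, pairs of fields generating a dense Lie algebra.

At a generic point, the growth of a generic distribution is governed by the numbers $D_s$; see \cite{VG94}. Kazarian and Shapiro \cite{KS07} view the exceptional points of a distribution of constant rank as degeneracy loci of a map from a bundle of free Lie algebras to the tangent bundle, and compute their cohomology classes under a transversality assumption. From this viewpoint, the condition $D_s\ge2d$ says that the expected codimension $D_s-d+1$ exceeds $d$. This count is not a proof, because the values of the brackets are not everywhere independent functions of the jets, and a locus of small expected codimension need not occur. For trivial $G$ and $k=d$, the generic step is known from almost-Riemannian geometry \cite{ABS08,CJM22}.

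Applying transversality to the coefficients of an equivariant map, with respect to polynomial generators, is the idea behind the equivariant general position of Bierstone and Field \cite{Bie77,Fie07}. Our computations in the enveloping algebra are in the spirit of Fox's free differential calculus \cite{Fox53}. Step 4 of Section \ref{s:banach} is an infinite-dimensional Chow--Rashevskii argument of a known kind; see \cite{KL14}.

\subsection{Organization of the paper}
Section \ref{s:appl} gives two applications. Sections \ref{s:main} to \ref{s:banach} prove the four theorems in the order in which they were stated.

\section{Applications}\label{s:appl}

\subsection{Shapes of point clouds}
We return to Section \ref{s:motivation}. Let $P\ge2$, let $\Gamma$ be a closed group of similarities of $\R^m$, and let $G=\Gamma\times\mathfrak S_P$. Let $M\subset(\R^m)^P$ be the set of configurations whose points are not all equal. The action on $M$ is proper. Indeed, suppose that $x_j$ and $g_jx_j$ converge in $M$. Comparing diameters shows that the ratios of the $g_j$ have a positive limit. Comparing barycentres then bounds their translation parts, so that $(g_j)$ has a convergent subsequence. Theorems \ref{t:main} and \ref{t:ens} give the following.

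\begin{corollary}
A generic pair in $\Vect^G(M)^2$ is controllable and simultaneously controllable in strata. Its step is everywhere at most $\log_2(mP)+\log_2\log(mP)+O(1)$.
\end{corollary}

This covers translations and homotheties, the two examples proposed in \cite[Section 1.4]{AL26}. For homotheties, the origin has to be removed. A smooth field on all of $(\R^m)^P$ which commutes with homotheties is linear. If it also commutes with permutations, it has the form $\dot x_i=Ax_i+B\sum_jx_j$. These fields form a Lie algebra of dimension $2m^2$ which contains the generator of homotheties, so controllability in strata fails on $(\R^m)^P$ for $P>2m$.

\subsection{Periodic signals}
Let the circle act by translation on $E=L^2(\R/\Z)$. The signals with trivial isotropy include those whose first Fourier coefficient is non-zero, which form a dense connected set. They therefore form a single leaf, dense in $E$. Theorem \ref{t:banach} gives the following.

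\begin{corollary}
For a generic pair in $\Vect^G_b(E)^2$, every signal of minimal period $1$ is either merely translated by both flows, or can be steered arbitrarily close to any signal.
\end{corollary}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Slices and strata}\label{s:slices}
We recall some standard facts on proper actions. Let $x\in M$. The group $H=G_x$ is compact. By the slice theorem \cite{Pal61}, an invariant neighbourhood of $x$ is equivariantly diffeomorphic to $G\times_HV$, where $V$ is an orthogonal representation of $H$ and $x=[1,0]$. The orbit space of this neighbourhood is $V/H$.

Let $\mathfrak m$ be an $H$-invariant complement of the Lie algebra of $H$ in that of $G$. Restriction to the slice $V$ identifies equivariant fields on $G\times_HV$ with smooth $H$-equivariant maps $V\to\mathfrak m\oplus V$. The $\mathfrak m$-component of a field $Y$ is tangent to the orbits. We denote its $V$-component by $Y^V\in\Vect^H(V)$. Invariant functions and equivariant maps with compact support in $V$ extend by zero to $M$, since the saturation of a compact set is closed.

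A compact Lie group is not isomorphic to any of its proper closed subgroups. Together with the description above, this gives the following facts, where a superscript $H$ denotes fixed points.
\begin{enumerate}[(S1)]
\item The values at $x$ of equivariant fields fill $(T_xM)^H$. This is the tangent space of $\{y\mid G_y=H\}$, which coincides with $M^H$ near $x$. As equivariant flows preserve isotropy groups, the connected components of this set are equivariant leaves.
\item The strata of $V/H$ are open subsets of strata of $M/G$. In particular $V^H$ is a chart of the stratum through $Gx$, and in this chart $Y$ induces the restriction of $Y^V$. Every germ of function or vector field on a stratum is induced by an invariant function or an equivariant field on $M$: compose with the projection $V\to V^H$ and cut off.
\item Passing to induced fields commutes with brackets and flows. Trajectories in a stratum lift to $M$, because by equivariance the existence time of a flow is bounded below over each compact subset of $M/G$.
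\end{enumerate}

\subsection{Varying the values of the brackets}
Let $\ff$ be the free real Lie algebra on $\xi_1,\dots,\xi_k$. Its enveloping algebra $U$ consists of the non-commutative polynomials in the $\xi_i$. Those without constant term form $U_+=\bigoplus_iU\xi_i$. A superscript $t$ denotes the elements of degree at most $t$, so that $D_t=\dim\ff^t$.

The dimensions $\nu_t=D_t-D_{t-1}$ satisfy $\nu_1=k$, $\nu_2=k(k-1)/2$ and $\nu_3=(k^3-k)/3$. They are non-decreasing for $t\ge2$, because $\ad\xi_1$ is injective in these degrees. For $a,b\ge1$ we get $D_{a+b-1}-D_b=\sum_{i=2}^a\nu_{b+i-1}\ge D_a-k$, that is,
\begin{equation}\label{e:N1}
D_{a+b-1}\ge D_a+D_b-k.
\end{equation}
Adding $\nu_{a+b}$ gives
\begin{equation}\label{e:N2}
D_{a+b}\ge D_a+D_b\qquad\text{unless $k=2$ and $a=b=1$.}
\end{equation}

For a $k$-tuple $X$ of vector fields and $w\in\ff$, let $w(X)$ be the field obtained by substituting $X_i$ for $\xi_i$. The algebra $U$ acts on vector fields by $\xi_i\cdot Z=[X_i,Z]$. Given another tuple $Z=(Z_1,\dots,Z_k)$, define a linear map $\Delta$ on $U_+$ by $\Delta(u\xi_i)=u\cdot Z_i$. For $v,w\in\ff$ we have $\Delta[v,w]=[v(X),\Delta w]-[w(X),\Delta v]$. By induction on the degree,
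\begin{equation}\label{e:fox}
\frac{d}{d\e}\Big|_{\e=0}w(X+\e Z)=\Delta w,\qquad w\in\ff.
\end{equation}

Fix $\ell\ge1$. Let $J_t$ be the space of $(t-1)$-jets at $0$ of $k$-tuples of fields on $\R^\ell$. The formula $\ev_t(X)(w)=w(X)(0)$ defines a polynomial map $\ev_t:J_t\to\Hom(\ff^t,\R^\ell)$. We also set
\[
\hh=\{w\in\ff\mid w(X)(0)=0\}.
\]

\begin{lemma}\label{l:sub}
Suppose that $\deg h+\deg h'>t$ for any two linearly independent $h,h'\in\hh$. Then $\ev_t$ is a submersion at the jet of $X$.
\end{lemma}

\begin{proof}
Choose a basis of $\ff$ made of a basis of $\hh$ and of further elements $w_1,\dots,w_r$, such that each $\ff^j$ is spanned by the basis elements it contains. Order it with the elements of $\hh$ first. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials of degree at most $j$ form a basis of $U^j$. In particular, $U^j$ is spanned by the monomials $w^\gamma=w_1^{\gamma_1}\cdots w_r^{\gamma_r}$ of degree at most $j$ and by the products $hu$ with $h\in\hh$, $u\in U$, $\deg h+\deg u\le j$.

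For $h\in\hh$, let $\pi(h)$ be minus the Jacobian matrix of $h(X)$ at $0$. Then $(h\cdot Z)(0)=\pi(h)Z(0)$ for every field $Z$. Put also $\pi(w_i)=0$. Given $c\in\Hom(\ff^t,\R^\ell)$, define a linear map $C:U_+^t\to\R^\ell$ on ordered monomials by
\[
C(b_1\cdots b_j)=\pi(b_1)\cdots\pi(b_{j-1})\,c(b_j).
\]
Then $C=c$ on $\ff^t$, and
\begin{equation}\label{e:C}
C(hu)=\pi(h)C(u)\qquad\text{for } h\in\hh,\ u\in U_+,\ \deg h+\deg u\le t.
\end{equation}
Indeed, we may assume that $h$ is a basis element and $u$ an ordered monomial. By hypothesis, $u$ has no factor in $\hh$ other than $h$. So $hu$ is again ordered, and \eqref{e:C} is the definition of $C$.

The vectors $w_1(X)(0),\dots,w_r(X)(0)$ are independent. The value $(w^\gamma\cdot Z)(0)$ is the derivative $\partial^\gamma Z(0)$ in these directions, plus terms involving derivatives of $Z$ of lower order. Finitely many of these values can therefore be prescribed. Choose fields $Z_i$ with $(w^\gamma\cdot Z_i)(0)=C(w^\gamma\xi_i)$ whenever $\deg w^\gamma\le t-1$. By induction on the degree, \eqref{e:C} gives $(u\cdot Z_i)(0)=C(u\xi_i)$ for all $u\in U^{t-1}$. Hence $(\Delta w)(0)=C(w)=c(w)$ for $w\in\ff^t$. By \eqref{e:fox}, $c$ lies in the image of the differential of $\ev_t$.
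\end{proof}

\subsection{Codimension of the degenerate jets}
All dimensions in this subsection and the next are dimensions of semialgebraic sets \cite{BCR98}.

\begin{proposition}\label{p:codim}
If $D_s\ge2\ell$, the jets $X\in J_s$ for which $\ev_s(X)$ is not onto form a set of codimension at least $\ell+1$.
\end{proposition}

\begin{proof}
Hyperplanes of $\R^\ell$ depend on $\ell-1$ parameters. So it suffices to show that, for each covector $\lambda\ne0$, the set $\{X\in J_s\mid\lambda\circ\ev_s(X)=0\}$ has codimension at least $2\ell$. We distinguish three kinds of jets in this set.

\emph{Jets with $X_1(0)=\dots=X_k(0)=0$.} These have codimension $k\ell\ge2\ell$.

\emph{Jets at which $\ev_s$ is a submersion.} Near them, the set is a submanifold of codimension $D_s\ge2\ell$.

\emph{The other jets.} After renumbering, $X_1(0)\ne0$. By Lemma \ref{l:sub}, there are independent elements of $\hh$ with degrees $a\le b$ such that $a+b\le s$. Choose them with $a+b$ minimal. There are finitely many possible pairs $(a,b)$, so we may fix one. Let $t=a+b-1$, so that $b\le t\le s-1$. By minimality and Lemma \ref{l:sub}, $\ev_t$ is a submersion at the truncation of our jet to $J_t$.

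The map $\ev_t(X)$ takes values in $\ker\lambda$, and it vanishes on a plane contained in $\ff^b$ and meeting $\ff^a$ non-trivially. For a given plane, these are $D_t+2(\ell-1)$ independent linear conditions on $\Hom(\ff^t,\R^\ell)$. The planes depend on at most $(D_a-1)+(D_b-2)$ parameters. Thus the truncations lie in a subset of $J_t$ of codimension at least
\[
D_t+2(\ell-1)-(D_a+D_b-3)\ \ge\ 2\ell+1-k,
\]
where we used \eqref{e:N1}.

As $t+1\le s$, our jet also satisfies
\[
\lambda\big((\ad_{X_1}^{\,t}X_i)(0)\big)=0,\qquad i=2,\dots,k.
\]
Once the truncation is fixed, these are affine equations in the derivatives of order $t$. They are independent, since the $i$-th one contains the $t$-th derivative of $\lambda(X_i)$ in the direction $X_1(0)$, and the others do not involve $X_i$. The total codimension is at least $(2\ell+1-k)+(k-1)=2\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(i)}
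Strata are not closed, so openness needs some care. Fix a slice $V$ with group $H$, and let $B$ be its closed unit ball. We use the following results of invariant theory; see also \cite[Chapter 6]{Fie07}.
\begin{itemize}
\item Let $p=(p_1,\dots,p_m):V\to\R^m$ be given by generators of the algebra of invariant polynomials. Then $p$ is proper and embeds $V/H$ in $\R^m$. The strata of $V/H$ are finite in number, and $p$ maps them diffeomorphically onto semialgebraic submanifolds \cite{Bie75,Sch75}.
\item There are polynomial fields $F_1,\dots,F_r\in\Vect^H(V)$ such that every element of $\Vect^H(V)$ can be written $\sum_b(a_b\circ p)F_b$ with $a_b\in C^\infty(\R^m)$ \cite{Sch75,Poe76}.
\end{itemize}
Thus
\[
\Pi:C^\infty(\R^m,\R^{kr})\to\Vect^H(V)^k,\qquad \Pi(a)_i=\sum_b(a_{ib}\circ p)F_b,
\]
is a continuous linear surjection of Fr\'echet spaces, and is therefore open.

The functions $F_bp_j$ are invariant polynomials, so $F_b$ is $p$-related to a polynomial field $\bar F_b$ on $\R^m$. Let $\Sigma\subset\R^m$ be the image of a stratum of dimension $\ell\ge1$. The $\bar F_b$ are tangent to $\Sigma$, and by (S2) they span each of its tangent spaces. The tuple $\Pi(a)$ induces on $\Sigma$ the restrictions of the fields $\sum_ba_{ib}\bar F_b$.

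Let $\cZ_\Sigma\subset J^{s-1}(\R^m,\R^{kr})$ be the set of jets of maps $a$, at points $y\in\Sigma$, for which the brackets of length at most $s$ of these fields have rank less than $\ell$ at $y$. This set is semialgebraic. For fixed $y$, the linear map sending the jet of $a$ to the $(s-1)$-jet of the induced tuple on $\Sigma$ is onto. Since $D_s\ge2d\ge2\ell$, Proposition \ref{p:codim} shows that $\cZ_\Sigma$ has codimension at least $(m-\ell)+(\ell+1)=m+1$.

Let $\cZ$ be the \emph{closure} of the union of the $\cZ_\Sigma$. A semialgebraic set has the same dimension as its closure, so $\cZ$ is a finite union of submanifolds of codimension greater than $m$. Let $\cO$ be the set of maps $a$ whose $(s-1)$-jet avoids $\cZ$ over the compact set $p(B)$. It is open because $\cZ$ is closed, and dense by Thom's transversality theorem. It follows that
\[
\mathcal U=\{X\in\Vect^G(M)^k\mid X^V\in\Pi(\cO)\}
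\]
is open, and its elements have step at most $s$ on $B/H$. (At strata of dimension $0$ there is nothing to check.)

To see that $\mathcal U$ is dense, take any $X$ and write $X^V=\Pi(a)$. Choose $a^{(j)}\in\cO$ converging to $a$, and $\chi\in C_c^\infty(\R^m)$ equal to $1$ near $p(B)$. The tuples $\Pi(\chi(a^{(j)}-a))$ are supported in a fixed compact subset of $V$. They extend to tuples $Z^{(j)}\in\Vect^G(M)^k$ which converge to $0$. Since $a+\chi(a^{(j)}-a)\in\cO$, we have $X+Z^{(j)}\in\mathcal U$.

Finitely many sets $B/H$ cover $K$, and countably many cover $M/G$. This proves the statements about the step. Controllability follows from the Chow--Rashevskii theorem in each stratum and from (S3). \qed

\subsection{Proof of Theorem \ref{t:main}(ii)}
If $D_s<d$, there are too few brackets to span a stratum of dimension $d$. So assume $d\le D_s<2d$. Then $d\ge2$, and $c=D_s-d+1$ satisfies $1\le c\le d$. By (S2), it suffices to construct a germ of $k$-tuple on a $d$-manifold such that every small perturbation has a nearby point where the brackets of length at most $s$ do not span.

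\emph{Step 1: a Hall basis.} A Hall basis $e_1<e_2<\cdots$ of $\ff$ is built degree by degree \cite[Chapter II, \S2]{Bou72}. Elements of smaller degree come first, and the order within each degree may be chosen freely. The basis consists of the generators and of the brackets $[u,v]$ of Hall elements $u<v$ such that $v$ is a generator or $v=[v',v'']$ with $v'\le u$. We call $u$ the \emph{left factor} of $[u,v]$. We need the following classical property:
\begin{equation}\label{e:hall}
\begin{gathered}
\text{if $u<v$ are Hall elements, then $[u,v]$ is a combination}\\
\text{of Hall elements with left factor at least $u$.}
\end{gathered}
\end{equation}
For fixed total degree, it follows by descending induction on $u$. If $[u,v]$ is not a Hall element, then $v=[v',v'']$ with $u<v'<v''$. In that case $[u,v]=[[u,v'],v'']+[v',[u,v'']]$ is a combination of brackets of two Hall elements, both larger than $u$.

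Write $h_j=e_{D_s+1-j}$ for $1\le j\le D_s$. We claim that the order in degree $s$ can be chosen so that
\begin{equation}\label{e:left}
\text{each $h_j$ is a generator or has left factor at most $e_j$.}
\end{equation}
This is clear for $s=1$. For $s\ge2$, let $[e_m,v]$ have the largest left factor among Hall elements of degree at most $s$. Then $2\deg e_m\le s$. For each $j\le m$ there is a Hall element of degree exactly $s$ with left factor $e_j$. If $2\deg e_j<s$, take $[e_j,\ad_{e_1}^{\,i}e_2]$ with $i=s-1-\deg e_j$. If $2\deg e_j=s$, then $\deg v=\deg e_j$, and we take $[e_j,v]$. Put these $m$ elements last in degree $s$, in decreasing order of $j$. Then \eqref{e:left} holds for $j\le m$ by construction, and for $j>m$ by the choice of $m$.

\emph{Step 2: two linear forms.} The span $I$ of $e_d,e_{d+1},\dots$ is an ideal of codimension $d-1$, since bracketing raises degrees. The space $I\cap\ff^s$ has basis $h_1,\dots,h_c$, with $h_c=e_d$. By \eqref{e:left}, $[e_i,h_j]$ is a Hall element for $j\le i\le c-1$.

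Let $\varphi\in I^*$ be the sum of the coordinates along the Hall elements $[e_j,h_j]$, $j\le c-1$. Let $\psi\in I^*$ be the coordinate along $h_c$. By \eqref{e:hall}, both forms vanish on $[I,I]$. Moreover,
\begin{equation}\label{e:tri}
\text{the $c\times c$ matrix with rows }\big(\varphi([e_i,h_j])\big)_{j\le c},\ i\le c-1,\text{ and }\big(\psi(h_j)\big)_{j\le c}
\end{equation}
is triangular with unit diagonal.

We check that $\varphi$ vanishes on $I\cap\ff^s$. Let $j\le c-1$, $a=\deg e_j$ and $b=\deg h_j$. Then $D_a\ge j$ and $D_b\ge D_s+1-j\ge d+1\ge3$. The exceptional case of \eqref{e:N2} is thus excluded, and $D_{a+b}\ge D_a+D_b>D_s$. So $[e_j,h_j]$ has degree greater than $s$, as required.

\emph{Step 3: the vector fields.} Let $\Gamma$ be a Lie group with Lie algebra $\ff/I$, and let $Y_i$ be the left-invariant field defined by $\xi_i$. These fields make $U$ act on functions on $\Gamma$ and on $\Gamma\times\R$, and $I$ acts by zero.

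By the Poincar\'e--Birkhoff--Witt theorem, $U=\bigoplus_\gamma U(I)e^\gamma$, where $U(I)$ is the enveloping algebra of $I$ and $e^\gamma=e_1^{\gamma_1}\cdots e_{d-1}^{\gamma_{d-1}}$. Define a linear form $C$ on $U$ as follows. It vanishes on the summands with $\gamma\ne0$. On $U(I)$, it is obtained by projecting to the symmetric algebra of $I/[I,I]$, taking the linear part, and applying $\varphi$. Then $C=\varphi$ on $I$ and $C(IU_+)=0$.

By Borel's lemma there are $f_i^\varphi\in C^\infty(\Gamma)$ with $(e^\gamma\cdot f_i^\varphi)(1)=C(e^\gamma\xi_i)$ for all $\gamma$. It follows that $(u\cdot f^\varphi_i)(1)=C(u\xi_i)$ for all $u\in U$, since both sides vanish on $IU$. Define $f_i^\psi$ in the same way from $\psi$. On $\Gamma\times\R$, with last coordinate $z$, put
\[
f_i=f_i^\varphi+zf_i^\psi,\qquad X_i^\e=Y_i+\e f_i\partial_z,
\]
and define $\delta$ on $U_+$ by $\delta(u\xi_i)=u\cdot f_i$. For $h\in I$, the field $h(X^\e)$ projects to $h(Y)=0$ on $\Gamma$. By \eqref{e:fox} and the construction of the $f_i$,
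\[
h(X^\e)=\big(\e\,\delta h+O(\e^2)\big)\partial_z,\qquad (\delta h)(1,z)=\varphi(h)+z\psi(h),\qquad e_i\cdot\delta h=\delta[e_i,h].
\]
Hence the map $F=(\delta h_1,\dots,\delta h_c):\Gamma\times\R\to\R^c$ vanishes at $(1,0)$. It is a submersion there, because \eqref{e:tri} is a matrix of its first derivatives.

For any tuple $X$ on $\Gamma\times\R$, set
\[
F_X=\Big(\det\big(e_1(X),\dots,e_{d-1}(X),h_j(X)\big)\Big)_{1\le j\le c},
\]
with determinants taken in the frame $e_1(Y),\dots,e_{d-1}(Y),\partial_z$. Then $F_{X^\e}=\e F+O(\e^2)$ in $C^1$ near $(1,0)$. For a small fixed $\e\ne0$, the map $F_{X^\e}$ thus has a zero at which it is a submersion. For every $X$ close to $X^\e$, the map $F_X$ has a zero nearby, and $e_1(X),\dots,e_{d-1}(X)$ are still independent there. At that zero, all brackets of length at most $s$ lie in the hyperplane which they span. \qed

\section{Proof of Theorem \ref{t:ens}}\label{s:ens}

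The next lemma will be used again for Theorem \ref{t:banach}, so we state it in two settings.
\begin{itemize}
\item On $M$: $\cF=\Vect^G(M)$, $\cA$ is the algebra of smooth invariant functions, and $K\subset M$ is compact. Vectors are measured with any Riemannian metric.
\item On $E$: $\cF=\Vect^G_b(E)$, $\cA$ is the algebra of smooth invariant functions bounded with each of their derivatives, and $K=E$.
\end{itemize}

\begin{lemma}\label{l:osc}
Fix $K$, $\phi\in\cA$, $W\in\cF$ and $k\ge2$. For $X$ in a residual subset of $\cF^k$ the following holds. If $x\in K$ and $X_i\phi(x)\ne0$ for some $i$, then for every $\e>0$ there are $L\in\Lie(X)$ and a function $f$ such that
\begin{equation}\label{e:osc}
f(x)=1\qquad\text{and}\qquad\sup_K\|L-fW\|<\e.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Let $\cO_\e$ be the interior of the set of tuples for which \eqref{e:osc} can be achieved at every $x\in K$ with $|X_1\phi(x)|\ge\e$. It suffices to prove that $\cO_\e$ is dense, and to intersect over $\e=1,\frac12,\frac13,\dots$

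Given $X$ and $r\ge1$, replace $X_2$ by $X_2'=X_2+\tau^{-r}\cos(\tau\phi)W$. As $\tau\to\infty$, this field tends to $X_2$ in the $C^{r-1}$ topology. Let $g=X_1\phi$, and let $p>r$ be a multiple of $4$. By the Leibniz rule, uniformly on $K$,
\begin{align*}
L_1:=\tau^{r-p}\ad_{X_1}^{\,p}X_2'&=g^p\cos(\tau\phi)W+O(1/\tau),\\
L_2:=-\tau^{r-p-1}\ad_{X_1}^{\,p+1}X_2'&=g^{p+1}\sin(\tau\phi)W+O(1/\tau).
\end{align*}
For $x\in K$ with $|g(x)|\ge\e/2$, take
\[
L=g(x)^{-p}\cos(\tau\phi(x))\,L_1+g(x)^{-p-1}\sin(\tau\phi(x))\,L_2.
\]
The two coefficients are constants, bounded independently of $x$ and $\tau$. So $L=fW+O(1/\tau)$ with $f(x)=1$, uniformly in $x$. Fix $\tau$ so large that the error is less than $\e/2$.

For all tuples $X''$ close enough to $(X_1,X_2',X_3,\dots,X_k)$, the same combinations of brackets satisfy \eqref{e:osc} with the same $f$, and $|X_1''\phi(x)|\ge\e$ implies $|g(x)|\ge\e/2$. The perturbed tuple therefore lies in $\cO_\e$. Since $r$ is arbitrary, $\cO_\e$ is dense.
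\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ens}]
We apply Lemma \ref{l:osc} to countably many triples. The set $K$ runs over an exhaustion of $M$, and $\phi$ over a dense subset of $\cA$. For each $O$ in a countable basis of open sets of $M/G$, the field $W$ runs over a dense subset of the equivariant fields vanishing outside the preimage of $O$. Let $X$ belong to all the resulting residual sets and to that of Theorem \ref{t:main}(i).

Let $x_1,\dots,x_N$ be as in the statement. The induced fields are bracket generating on the stratum of $Gx_1$, which has positive dimension, so they do not all vanish at $Gx_1$. By (S2), $X_i\phi(x_1)\ne0$ for some $i$ and one of the chosen $\phi$. Take $K$ containing all the $x_j$, and $O$ containing $Gx_1$ but no other $Gx_j$. For each corresponding $W$, Lemma \ref{l:osc} shows that $(W(x_1),0,\dots,0)$ is in the closure of the space
\[
\{(L(x_1),\dots,L(x_N))\mid L\in\Lie(X)\}.
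\]
This space is finite-dimensional, hence closed. The vectors $W(x_1)$ span $\Vect^G(M)_{|x_1}$. The same argument applies to each $x_j$, which proves the equality in the theorem.

The case $N=1$, (S1) and the Chow--Rashevskii theorem give the statement on leaves. For strata $\Sigma_1,\dots,\Sigma_N$ of dimension at least $2$, the tuples of distinct points form a connected open subset of $\Sigma_1\times\dots\times\Sigma_N$. By (S2), the induced system is bracket generating on it. The Chow--Rashevskii theorem and (S3) give simultaneous controllability.
\end{proof}

\section{Proof of Theorem \ref{t:any}}\label{s:any}

\subsection{Sufficiency of $n+1$ fields}
Fix a countable atlas of $M$ and a countable dense subset of $\Vect^G(M)$. Take $Y$ in this subset, an integer $0\le r<n$, and an exterior product $\omega$ of $r+1$ coordinate differentials in one of the charts. Consider the map with values in $\R^{k-r}$
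\[
\Psi=\left(\frac{\omega(X_1,\dots,X_r,X_j)}{\omega(X_1,\dots,X_r,Y)}\right)_{r<j\le k},
\]
defined where the denominator is non-zero. Replacing $X_j$ by $X_j-c_jY$ for $j>r$ replaces $\Psi$ by $\Psi-c$. By Sard's theorem, the tuples for which $0$ is a regular value of $\Psi$ are dense. They form a countable intersection of open sets, as one sees by restricting to the points of a compact subset of the chart where the denominator has absolute value at least $\e$. So there is a residual set of tuples with this property for all $Y,r,\omega$ and all renumberings of the $X_i$. Let $X$ belong to it.

By the orbit theorem \cite{Sus73}, the reachable sets of $X$ are immersed submanifolds which partition $M$, and the $X_i$ are tangent to them. We claim that every equivariant field is tangent to them. Otherwise, some $Y$ in our dense subset fails to be tangent to a reachable set $\cR$, on a non-empty open subset of $\cR$. In this subset choose $x$ where the rank $r$ of $X_1,\dots,X_k$ is maximal. After renumbering, $X_1,\dots,X_r,Y$ are independent at $x$, so one of the maps $\Psi$ is defined at $x$. By maximality of $r$, it vanishes on a neighbourhood of $x$ in $\cR$. As $0$ is a regular value,
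\[
r\le\dim\cR\le n-(k-r).
\]
This contradicts $k>n$.

Consequently, an integral curve of an equivariant field stays in each reachable set for an open set of times. By connectedness it stays in a single one. This proves (i).

\subsection{An action for which $n$ fields do not suffice}
Let $J=(-\pi/2,\pi/2)$. Choose a diffeomorphism $\kappa$ of $\R$ such that
\[
\kappa(\sigma)=\sigma\ \text{ for }\sigma\ge1,\qquad \kappa(\sigma)=\sigma+\eta\sin2\pi\sigma\ \text{ for }\sigma\le0,
\]
with $\eta>0$ small, and put $\theta=\kappa\circ\tan:J\to\R$. Let $\rho$ be a smooth positive function on $J$, equal to $e^{-|\tan x|}$ near the endpoints.

Define $\gamma:J\to J$ by $\theta\circ\gamma=\theta+1$. Near the endpoints, $\gamma$ is the projective map $\tan x\mapsto\tan x+1$, so it extends to a diffeomorphism of $\R$. The function $\beta=(\rho\circ\gamma)/\rho$ is constant near each endpoint, so it extends to a smooth positive function on $\R$. The commuting diffeomorphisms
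\[
g_j(x_1,\dots,x_{n-1},z)=(x_1,\dots,\gamma(x_j),\dots,x_{n-1},\beta(x_j)z),\qquad 1\le j\le n-1,
\]
define an action of $G=\Z^{n-1}$ on $\R^n$. On the invariant open set $\Omega=J^{n-1}\times\R$ we use the coordinates
\[
t_j=\theta(x_j),\qquad \zeta=z\Big/\prod_i\rho(x_i).
\]
In these coordinates $G$ acts by integer translations of $t$.

\begin{lemma}
On $\Omega$, every element of $\Vect^G(\R^n)$ is parallel to $\partial_\zeta$.
\end{lemma}

\begin{proof}
Let $Z$ be equivariant and fix $j$. The function $u=Zt_j$ on $\Omega$ is periodic in $t$. The function $Zx_j$ is smooth on $\R^n$ and equals $u/\theta'(x_j)$ on $\Omega$. Hence
\[
\partial_\zeta u=\theta'(x_j)\Big(\prod_i\rho(x_i)\Big)\,\partial_z(Zx_j).
\]
Evaluate this along the forward iterates of a point of $\Omega$ under $g_j$, which converge in $\R^n$. The left side is constant and the right side tends to $0$. So $u$ does not depend on $\zeta$.

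Now put $z=0$ and fix the $x_i$ with $i\ne j$, so that $u$ is a $1$-periodic function of $t_j$. The function $v=(u\circ\kappa)/\kappa'$ is $1$-periodic on each of the half-lines $\sigma\ge1$ and $\sigma\le0$. We have $Zx_j=v(\tan x_j)\cos^2x_j$, whose derivative
\[
v'(\tan x_j)-v(\tan x_j)\sin2x_j
\]
has limits at $\pm\pi/2$. Thus $v'$ has limits at $\pm\infty$, and by periodicity $v$ is constant on both half-lines. From $\sigma\ge1$ we see that $u$ is constant. On $\sigma\le0$ we then have $u=\kappa'v$ with $u,v$ constant and $\kappa'$ non-constant. So $u=0$.
\end{proof}

The action is free on the connected set $\Omega$, so $\Omega/G$ lies in one stratum. By the lemma, equivariant flows preserve $\Omega$ and the functions $t_j$. No tuple is therefore controllable in strata.

The field $z\partial_z$ is equivariant, and equals $\zeta\partial_\zeta$ on $\Omega$. The fields $\partial_\zeta=\prod_i\rho(x_i)\,\partial_z$ and $\sin(2\pi t_j)\partial_\zeta$ extend by zero to smooth equivariant fields on $\R^n$. Indeed, $\rho$ and its derivatives decay exponentially in $|\tan x|$, while the derivatives of $\theta$ grow polynomially. In particular, the equivariant leaves in $\Omega$ are the vertical lines. Consider the $n$-tuple
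\[
\big(\sin(2\pi t_1)\partial_\zeta,\ \dots,\ \sin(2\pi t_{n-1})\partial_\zeta,\ \zeta\partial_\zeta\big).
\]
Its $\zeta$-components form a map $\Omega\to\R^n$ with a non-degenerate zero at $t=0$, $\zeta=0$. For every nearby equivariant tuple, the $\zeta$-components still have a common zero $x\in\Omega$. By the lemma, the fields themselves vanish at $x$. The leaf of $x$ is a line, whereas $Gx$ is countable. This proves (ii). \qed

\section{Proof of Theorem \ref{t:banach}}\label{s:banach}

We use two classical facts on compact Lie groups; see \cite{Pal60,Bre72}. There are countably many conjugacy classes of closed subgroups. Also, every subgroup contained in a small enough neighbourhood of a closed subgroup $H$ is conjugate to a subgroup of $H$.

By the first fact and equivariance, it suffices to prove (i) on $E_H$ for one fixed $H$. By the second fact and the compactness of $G$, the set $E_H$ is open in the closed subspace $E^H$. Equivariant fields are tangent to $E^H$. We may assume $E^H\ne0$, and we use the notation $\cF,\cA$ of Section \ref{s:ens}.

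\emph{Step 1: the brackets.} Let $x\in E$ and let $C\subset E\setminus\{x\}$ be compact. Finitely many continuous linear forms separate $x$ from $C$. Composing them with a bump function, we obtain $\chi\ge0$, bounded with all its derivatives, such that $\chi=0$ on $C$ and $\int_G\chi(g^{-1}x)\,dg=1$.

Taking for $C$ another orbit and averaging $\chi$, we see that $\cA$ separates orbits. Next let $x\in E_H$ and $v\in E^H$, and take $C=\{g^{-1}x\mid\|gv-v\|\ge\e\}$. Then
\[
W(y)=\int_G\chi(g^{-1}y)\,gv\,dg
\]
belongs to $\cF$ and satisfies $\|W(x)-v\|\le\e$. So the values of $\cF$ at $x$ are dense in $E^H$.

By the Lindel\"of property of $E_H$, a countable subfamily of $\cF$ already has dense values at every $x\in E_H$. By the Lindel\"of property of $E\times E$, there is a countable subfamily of $\cA$ such that, whenever $d\phi(x)v\ne0$ for some $\phi\in\cA$, this holds for some $\phi$ in the subfamily. Define the open subset of $E_H$
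\[
\Omega_X=\{x\in E_H\mid X_i\phi(x)\ne0\text{ for some $i$ and some }\phi\in\cA\}.
\]
Applying Lemma \ref{l:osc} to the two subfamilies, we find that for a residual set of $X$,
\begin{equation}\label{e:dense}
\{L(x)\mid L\in\Lie(X)\}\text{ is dense in $E^H$ for every }x\in\Omega_X.
\end{equation}

\emph{Step 2: points outside $\Omega_X$.} Let $x\in E_H\setminus\Omega_X$ and $\phi\in\cA$. Since $\phi\circ e^{tX_i}\in\cA$,
\[
\frac d{dt}\phi(e^{tX_i}x)=X_i(\phi\circ e^{tX_i})(x)=0.
\]
As $\cA$ separates orbits, $e^{tX_i}x\in Gx$ for all $t$ and $i$. By equivariance, $\cR_X(x)\subset Gx$.

\emph{Step 3: connectedness.} Every $x\in E_H$ lies in an open ball $B$ of $E^H$, contained in $E_H$, on which some function $W\phi$ does not vanish, with $W\in\cF$ and $\phi\in\cA$. Indeed, if $x\ne0$, take $\lambda\in E^*$ with $\lambda(x)\ne0$ and $\phi(y)=\int_Ge^{-\lambda(gy)^2}dg$. Then $d\phi(x)x<0$, and we choose $W$ with $W(x)$ close to $x$. If $x=0$, then $H=G$, and we translate this construction by a non-zero vector of $E^G$.

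Let $\sigma\subset B$ be a closed segment. The map $(X_1\phi,X_2\phi)/W\phi$ sends $\sigma$ to a compact null subset of $\R^2$. Subtracting $(c_1W,c_2W)$ from $(X_1,X_2)$ translates this subset by $-c$. Hence $\sigma\subset\Omega_X$ for an open dense set of $X$.

Cover $E_H$ by countably many such balls, and fix a countable dense set $S\subset E_H$. Consider the segments joining two points of $S$ in a common ball. Their union meets each leaf in $E_H$ in a dense connected set. For a residual set of $X$ they are all contained in $\Omega_X$. Then $\Omega_X$ meets each leaf in $E_H$ in a dense connected open set.

\emph{Step 4: points of $\Omega_X$.} Let $X$ be as in Steps 1 and 3, and let $x\in\Omega_X$. Let $\Omega$ be the intersection of $\Omega_X$ with the leaf of $x$, and let $A\subset E^H$ be the closure of $\cR_X(x)$. The product formulas for the flows of sums and brackets show that $A$ is invariant under the flow of every $L\in\Lie(X)$. We claim that $A\cap\Omega$ is open. Since $\Omega$ is connected, this gives $\Omega\subset A$ and proves (i).

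If the claim fails, there are $y\in A$ and $y'\in E^H\setminus A$ such that the closed ball of $E^H$ with centre $y'$ and radius $\|y-y'\|$ lies in $\Omega$. Ekeland's principle \cite{Eke74}, applied on $A$ to the distance from $y'$, gives a point $a\in A$ in this ball such that
\[
\|b-y'\|\ge\|a-y'\|-\tfrac12\|b-a\|\qquad\text{for all }b\in A.
\]
Let $R=\|y'-a\|>0$. By \eqref{e:dense}, there is $L\in\Lie(X)$ with $\|L(a)-(y'-a)\|\le R/4$. For $b=e^{tL}a\in A$ and $t\to0^+$,
\[
\|b-y'\|\le R-\tfrac34tR+o(t),\qquad \tfrac12\|b-a\|\le\tfrac58tR+o(t).
\]
This is a contradiction.

\emph{Step 5: proof of (ii).} Let $T=(T_1,\dots,T_k):\ell^2\to(\ell^2)^k$ be a linear isomorphism. Put $X_i(x)=\chi(\|x\|^2)T_ix$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. If $X'$ is close enough to $X$, then $x\mapsto x-T^{-1}X'(x)$ is a contraction of the closed unit ball into itself. Its fixed point is a common zero of $X_1',\dots,X_k'$. \qed

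\end{document}
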